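\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Bel}{\mathcal{B}}
\newcommand{\Neu}{\mathcal{N}}
\newcommand{\Tick}{\mathcal{T}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title[Strategy Complexity of Mean Payoff in POMDPs]{Strategy Complexity of Mean Payoff in Partially Observable MDPs: The Belief Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
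We study partially observable Markov decision processes (POMDPs) with finitely many states, actions and signals, under the long-run average reward. Rosenberg, Solan and Vieille showed in 2002 that, from any initial belief, a single strategy is $\eps$-optimal for all sufficiently long horizons. The known constructions for general POMDPs all use memory besides the current belief.

We show that no such memory is needed. In every finite POMDP, for every initial belief and every $\eps>0$, some deterministic function of the current belief is $\eps$-optimal for all sufficiently long horizons and all discount factors sufficiently close to $1$. No ergodicity assumption is made, and the statement fails for $\eps=0$.
\end{abstract}

\maketitle

\section{Introduction}

\para{Background.}
In a POMDP the player does not see the state. After each action she receives a signal, from which she can compute her \emph{belief}, the conditional distribution of the state. This turns the POMDP into a fully observed MDP on beliefs \cite{Ast65}. For discounted rewards, this MDP has optimal strategies that are memoryless and deterministic (MD), i.e., functions from beliefs to actions.

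The part of the belief MDP that is reachable from a given initial belief is countable and finitely branching. For mean payoff objectives, countable MDPs need not have $\eps$-optimal memoryless strategies, even randomized ones \cite{Ros83}. Mayr and Munday \cite{MM23} showed that the $\liminf$ mean payoff threshold objective can require both a step counter and a reward counter. So the general theory does not say whether the belief is all that the player must remember.

\para{Long-run average reward in POMDPs.}
Let $\gamma_n(b,\sigma)$ be the expected average reward of a strategy $\sigma$ over the first $n$ steps from belief $b$, and let $v_n(b)$ be its maximum over $\sigma$. Rosenberg, Solan and Vieille \cite{RSV02} proved that $v_n$ converges to a limit $v$, and that there are strategies with $\liminf_n\gamma_n(b,\sigma)\ge v(b)-\eps$. Such a strategy is $2\eps$-optimal for all long horizons and all discount factors close to $1$. For POMDPs without signals they obtained MD strategies. Their general strategy is neither deterministic nor memoryless.

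Venel and Ziliotto \cite{VZ16} later removed the randomization. To our knowledge it has remained open whether the memory can be removed, even if randomization is allowed.

\para{Our contribution.}
We remove both at once; cf.\ Table~\ref{tab}.

\begin{thm}\label{thm:main}
For every finite POMDP, every initial belief $b_0$ and every $\eps>0$, there is a function $\pi$ from beliefs to actions such that
$\liminf_{n\to\infty}\gamma_n(b_0,\pi)\ge v(b_0)-\eps$.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|l||l|l|l|}\hline
 & POMDPs & Randomization & The action depends on\\ \hline
\cite{RSV02} & without signals & no & the belief\\ \hline
\cite{RSV02} & all & yes & the history\\ \hline
\cite{VZ16} & all & no & the history\\ \hline
\cite{CSZ22} & all & no & a finite memory\\ \hline
Theorem~\ref{thm:main} & all & no & the belief\\ \hline
\end{tabular}
\medskip
\caption{Upper bounds for $\eps$-optimal strategies for the long-run average reward.}\label{tab}
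\end{table}

The error $\eps$ cannot be avoided, even when an optimal strategy exists. The following is a POMDP version of \cite[Example 8.10.2]{Put94}.

\begin{exa}\label{exa}
A machine is good or bad, it starts bad, and there are no signals. The action \emph{work} keeps the state and pays $1$ if the machine is good and $0$ otherwise. The action \emph{repair} pays $0$ and makes a bad machine good with probability $1/2$. Repairing exactly at the steps that are perfect squares attains $1$. An MD strategy either repairs forever and attains $0$, or stops after $n$ repairs and attains $1-2^{-n}$.
\end{exa}

We build on the method by which Mayr and Munday \cite{MM23} remove memory for point payoff objectives. In a finitely branching MDP, the \emph{distance from the initial state} can stand in for a step counter along runs that move away forever. For mean payoff this stand-in is too coarse in general, since the distance may grow arbitrarily slowly. We show that in POMDPs it is either accurate or unnecessary. Optimal behavior splits into ergodic components of two kinds (Section~\ref{sec:limit}).
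\begin{enumerate}
\item In a \emph{neutral} component, the unlikely hidden states keep their relative weight forever. Then some set of beliefs can be kept invariant with certainty, and no clock is needed (Section~\ref{sec:neutral}).
\item In a \emph{ticking} component, the weight of some hidden states decays exponentially. Then the distance from the initial belief grows linearly in time. We pay the player a bonus for distance and ask her to earn slightly more than the value. She can only do so by keeping this clock running, and an MD strategy does it (Section~\ref{sec:ticking}).
\end{enumerate}
This reduces mean payoff to a point payoff objective without adding any counter to the states. The theorem of \cite{MM23} on point payoff then yields a single MD strategy (Section~\ref{sec:proof}).

\para{Related work.}
Memoryless optimal strategies are known under ergodicity or reachability assumptions that make the average reward optimality equation solvable \cite{Pla80,Bor00}. Example~\ref{exa} shows that such results do not extend to all POMDPs.

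Renault \cite{Ren11} extended the theorem of \cite{RSV02} to arbitrary action and signal sets. The use of invariant measures for limit values, which we follow, comes from \cite{RV17,VZ16}. Chatterjee, Saona and Ziliotto \cite{CSZ22} proved that finite-memory strategies are $\eps$-optimal. This is incomparable to Theorem~\ref{thm:main}, since two histories can lead to the same belief and to different memory modes. The controller in Lemma~\ref{lem:controller} adapts their idea of restarting a strategy according to supports and gains. The results of \cite{VZ16,CSZ22} also cover the expected $\liminf$ of the averages, which ours does not; cf.\ Section~\ref{sec:conclusion}.

Approximating $v$ is undecidable \cite{MHC03}, so we make no claim about computing $\pi$. See \cite{ACL26} for recent work on the complexity of a subclass.

\section{Preliminaries}\label{sec:prelim}

\para{POMDPs.}
A POMDP consists of finite sets $K$, $A$, $S$ of states, actions and signals, a reward function $r:K\times A\to[0,1]$, and nonnegative $K\times K$ matrices $Q_{a,s}$ such that $\sum_sQ_{a,s}$ is stochastic for each $a$. If $a$ is played in state $k$, then with probability $Q_{a,s}(k,k')$ the signal is $s$ and the next state is $k'$.

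Vectors in $\mathbb R^K$ are rows, $|x|$ is the $\ell^1$-norm, and $x(E)=\sum_{k\in E}x(k)$. A \emph{belief} is a probability vector $b$, and $r(b,a)=\sum_kb(k)r(k,a)$. After action $a$, signal $s$ has probability $|bQ_{a,s}|$ and leads to the belief $b'=bQ_{a,s}/|bQ_{a,s}|$. We write $\E_{b,a}$ for the expectation over this step.

\para{Strategies and values.}
A deterministic strategy is a map $\sigma:S^*\to A$, and $\sigma^s(w)=\sigma(sw)$ is its continuation after $s$. For $w\in S^*$, let $Q_w$ be the product of the matrices along $w$, with the actions dictated by the strategy under discussion. A run has hidden states $k_t$, beliefs $b_t$, actions $a_t$, signals $s_t$ and rewards $r_t=r(b_t,a_t)$. The first $t$ signals generate the $\sigma$-algebra $\F_t$. Thus $\gamma_n(b,\sigma)=\frac1n\E\sum_{t<n}r_t$. We identify a state $k$ with the Dirac belief on $k$.

The values $v_n$ are attained by deterministic strategies, are $1$-Lipschitz, and satisfy
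\begin{equation}\label{eq:bellman}
(n+1)v_{n+1}(b)=\max_a\big[r(b,a)+n\E_{b,a}v_n(b')\big].
\end{equation}
They converge to $v$ by \cite{RSV02}, and the convergence is uniform by equicontinuity. Hence $v$ is $1$-Lipschitz and $\loss(b,a)=v(b)-\E_{b,a}v(b')$ lies in $[0,1]$. So $v(b_t)$ is a supermartingale under every strategy. Writing $v(b_\infty)$ for its limit, every stopping time $\tau\le\infty$ satisfies
\begin{equation}\label{eq:loss}
v(b_0)-\E\,v(b_\tau)=\E\sum_{t<\tau}\loss(b_t,a_t).
\end{equation}

\begin{lem}\label{lem:surplus}
For all $\xi,\eps>0$ there is a $\Lambda>0$ such that, from every belief and under every strategy, with probability $\ge1-\eps$ we have $\sum_{u<t}(r_u-v(b_u)-2\xi)\le\Lambda$ for all $t$.
\end{lem}
\begin{proof}
Choose $n$ with $v_n\le v+\xi$ and let $H=\frac1n\sum_{j<n}jv_j$. Averaging \eqref{eq:bellman} gives $r(b,a)+\E_{b,a}H(b')\le H(b)+v(b)+\xi$. So the sum is at most $n+M_t-\xi t$, where $M_t$ is a martingale with $M_0=0$ and increments bounded by $n$. Apply Azuma's inequality and a union bound over $t$.
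\end{proof}

\para{The belief MDP and its clock.}
Fix $b_0$, and let $\Bel$ be the countable set of beliefs reachable from it. For $b\in\Bel$, let $d(b)$ be the least number of steps in which $b$ can be reached from $b_0$. The sublevel sets of $d$ are the \emph{bubbles} of \cite{MM23}. Clearly $d$ increases by at most $1$ per step. Let $p\le1/2$ be a positive lower bound on the positive entries of $b_0$ and of all $Q_{a,s}$, and let $C_p=\log(1/p)$. Every positive entry of $b\in\Bel$ is at least $p^{d(b)+1}$. Therefore
\begin{equation}\label{eq:clock}
d(b)\ \ge\ \frac{1}{C_p}\log\frac1{b(J)}-1\qquad\text{whenever } b(J)>0.
\end{equation}

We use the following theorem only for rewards in $\{-1,0\}$. This is the co-B\"uchi case, which goes back to \cite{KMSW17}.

\begin{thm}[{\cite[Theorem 3.5]{MM23}}]\label{thm:point}
Consider a countable, finitely branching MDP with transition rewards and an initial state. For every $\eps>0$, some MD strategy maximizes, up to $\eps$, the probability that the $\liminf$ of the rewards seen is $\ge0$.
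\end{thm}

\para{Controllers.}
A \emph{controller} has finitely many modes $m$, each with an action $a_m$ and successor modes $m^s$ for $s\in S$. It induces a finite Markov chain on pairs $(k,m)$. Let $g(k,m)$ be the gain (expected long-run average reward) of this chain and $h(k,m)$ its bias \cite{Put94}. Extend both linearly to beliefs, and put $g_t=g(b_t,m_t)$ and $h_t=h(b_t,m_t)$. Then $g_t$ is a martingale, $g_t\le v(b_t)$, and $g_t-r_t=\E[h_{t+1}\mid\F_t]-h_t$. By Azuma's inequality, for every $\xi>0$ there are $C,\lambda>0$, independent of the initial belief and mode, with
\begin{equation}\label{eq:bias}
\Prob\Big(\sum_{u<t}(g_u-r_u)>\xi t\Big)\le Ce^{-\lambda t}.
\end{equation}

\para{Windows.}
From now on $\eps\in(0,1)$ is fixed. The \emph{windows} are the intervals $[o+j\eps,o+(j+1)\eps)$ for $j\in\mathbb Z$. The offset $o$ is chosen in Section~\ref{sec:proof}. Two beliefs are \emph{in the same window} if their values $v$ are.

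\section{Limits of Optimal Strategies}\label{sec:limit}

An ordinary limit of beliefs forgets the states whose probability tends to $0$. These states are our clock, so we use a finer limit that keeps them. It consists of conditional, or lexicographic, probability systems \cite{Mye86,BBD91}.

\subsection{Layered beliefs}
For nonempty $D\subseteq K$, identify a belief $b$ of support $D$ with the family of its conditional distributions $(b(\cdot\mid E))_{\emptyset\ne E\subseteq D}$. Let $X_D$ be the closure of the set of these families. Let $X$ be the disjoint union of the $X_D$, which is compact.

A point $x\in X_D$ has \emph{layers} $y^1,\dots,y^L$ with supports $D^1,\dots,D^L$ that partition $D$. They are defined by $y^i=x(\cdot\mid D\setminus(D^1\cup\dots\cup D^{i-1}))$. By continuity, $x(\cdot\mid E)=y^i(\cdot\mid E)$, where $i$ is least such that $D^i$ meets $E$. An ordinary belief $b$ has the single layer $y^1=b$.

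Suppose that the set $D'$ of successors of $D$ under $Q_{a,s}$ is nonempty. Then the Bayesian update extends to a continuous map $x\mapsto x^{a,s}$ from $X_D$ to $X_{D'}$. Indeed, for $E'\subseteq D'$ with set of predecessors $E\subseteq D$, the distribution $x^{a,s}(\cdot\mid E')$ is the normalized restriction of $x(\cdot\mid E)Q_{a,s}$ to $E'$, and the normalizing constant is at least $p$. Hence the layers of $x^{a,s}$ are obtained as follows. For each $i$, restrict $y^iQ_{a,s}$ to the states that are not successors of $D^1\cup\dots\cup D^{i-1}$. Omit the result if it is zero and normalize it otherwise.

Let $\Omega=X\times A^{S^*}$, a compact metrizable space. For $\omega=(x,\sigma)$ we write $y^i(\omega)$, $D(\omega)$, $D^i(\omega)$ for the data of $x$, and $a$ for the first action of $\sigma$. Put $r(\omega)=r(y^1,a)$ and $v(\omega)=v(y^1)$. Define a Markov chain on $\Omega$ that moves from $\omega$ to $\omega^s=(x^{a,s},\sigma^s)$ with probability $|y^1Q_{a,s}|$. Its transition operator preserves continuous functions.

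Let $\sigma_n$ be a deterministic strategy that attains $v_n(b_0)$. Let $\mu_n$ be the average of the laws of $\omega_0,\dots,\omega_{n-1}$ when $\omega_0=(b_0,\sigma_n)$. Fix a weak limit $\mu$ of a subsequence of $(\mu_n)$.

\begin{lem}\label{lem:measure}
The measure $\mu$ is invariant and $\int v\,d\mu=v(b_0)$. For almost every ergodic component $\nu$ of $\mu$, the function $v$ is $\nu$-almost everywhere equal to $\theta_\nu=\int r\,d\nu$.
\end{lem}
\begin{proof}
One step of the chain changes $\mu_n$ by at most $2/n$ in norm, so $\mu$ is invariant. We have $\int r\,d\mu=\lim_nv_n(b_0)=v(b_0)\ge\int v\,d\mu$, since $v(b_t)$ is a supermartingale. For ergodic $\nu$, the ergodic theorem gives $\gamma_n(y^1,\sigma)\to\theta_\nu$, and hence $\theta_\nu\le v$, $\nu$-almost everywhere. Integrating over the components shows that all these inequalities are equalities.
\end{proof}

\subsection{Neutral and ticking components}
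Fix a component $\nu$ as in Lemma~\ref{lem:measure}. The number of layers never increases along a run. So it is $\nu$-almost surely a constant $L$, and no layer is ever omitted. For a signal $s$ of positive probability, let
\[
\rho_i(\omega,s)=\frac{(y^iQ_{a,s})(D^i(\omega^s))}{|y^1Q_{a,s}|}>0 .
\]
The mean of $\rho_i$ over $s$ is at most $1$. Since $\log\rho\le\rho-1$, the number $\chi_i=\E_\nu\log\rho_i$ lies in $[-\infty,0]$, and it is $0$ only if $\rho_i=1$ almost surely. In that case the numerators sum to $1$ over $s$, so they account for all the mass of $y^i$. Thus, for almost every $\omega$,
\begin{equation}\label{eq:neutral}
y^iQ_{a,s}=|y^1Q_{a,s}|\cdot y^i(\omega^s)\qquad\text{for every } s,
\end{equation}
where the right side is read as $0$ if $|y^1Q_{a,s}|=0$.

\begin{defi}
Layer $i$ is \emph{neutral} if $\chi_i=0$. The component $\nu$ is \emph{neutral} if all its layers are. Otherwise it is \emph{ticking}, and its \emph{rate} is $-\chi_i$, where $i$ is the last layer that is not neutral.
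\end{defi}

\begin{lem}\label{lem:typical}
There are a set $\Omega_\nu$ of $\nu$-measure $1$, closed under transitions of positive probability, and functions $\phi,W$, such that every $\omega=(x,\sigma)\in\Omega_\nu$ has the following properties.
\begin{enumerate}
\item[(a)] $v(\omega)=\theta_\nu$, there are $L$ layers, and the neutral ones satisfy \eqref{eq:neutral}. For each $i$, almost surely from $\omega$, we have $\frac1n\sum_{t<n}\log\rho_i(\omega_t,s_t)\to\chi_i$.
\item[(b)] For $k\in D^1$ we have $\gamma_n(k,\sigma)\to\phi(k,\omega)$, and $\phi(k',\omega^s)=\phi(k,\omega)$ whenever $Q_{a,s}(k,k')>0$. Moreover $\sum_ky^1(k)\phi(k,\omega)=\theta_\nu$.
\item[(c)] For $k\in D^1$ we have $0\le W(k,\omega)<\infty$ and
\[
W(k,\omega)\ \ge\ \phi(k,\omega)-\eps-r(k,a)+\sum_{s,k'}Q_{a,s}(k,k')\,W(k',\omega^s).
\]
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to prove each property almost everywhere. We then keep those $\omega$ from which only points with all the properties can be reached. Item (a) follows from the discussion above and the ergodic theorem.

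Consider the chain that moves from $(k,\omega)$ to $(k',\omega^s)$ with probability $Q_{a,s}(k,k')$, and let $P$ be its transition operator. It has the invariant measure $\hat\nu(k,d\omega)=y^1(k)\,\nu(d\omega)$. Let $\phi$ be the conditional expectation of $r(k,a)$ given the invariant $\sigma$-algebra. The ergodic theorem gives (b).

For (c) we use the filling scheme of ergodic theory; cf.\ \cite{Kre85}. Let $\ell=\phi-\eps-r$, $W_0=0$ and $W_{n+1}=\max(0,\ell+PW_n)$. The $W_n$ increase to a function $W$ with $W=\max(0,\ell+PW)$. Let $F=\{W=\infty\}$. Its complement is closed under transitions, so $F$ is invariant up to a $\hat\nu$-null set. Hence
\[
0\le\int_F(W_{n+1}-W_n)\,d\hat\nu=\int_F(W_{n+1}-PW_n)\,d\hat\nu=\int_F\max(-PW_n,\ell)\,d\hat\nu .
\]
On $F$ we have $PW_n\to\infty$, so the right side tends to $\int_F\ell\,d\hat\nu=-\eps\hat\nu(F)$. Thus $\hat\nu(F)=0$.
\end{proof}

\section{Neutral Components}\label{sec:neutral}

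Near a neutral component, the actual belief can follow an ideal one forever. This handles all neutral components with one MD strategy.

\begin{prop}\label{prop:neutral}
There are a set $\Neu$ of beliefs and a map $\pi_\Neu:\Neu\to A$ such that:
\begin{enumerate}
\item[(a)] From every $b\in\Neu$, the strategy $\pi_\Neu$ stays in $\Neu$, and $\liminf_n\gamma_n(b,\pi_\Neu)\ge v(b)-5\eps$.
\item[(b)] If $\nu$ is neutral, $\theta_\nu$ is not an endpoint of a window, and $\omega\in\Omega_\nu$, then $\Neu$ contains all beliefs of support $D(\omega)$ that are sufficiently close to $y^1(\omega)$.
\end{enumerate}
\end{prop}
\begin{proof}
For each $\nu$ as in (b), choose $\delta_\nu\in(0,\eps]$ such that $[\theta_\nu-\delta_\nu,\theta_\nu+\delta_\nu]$ lies in one window. Call $(\nu,\omega)$, with $\omega\in\Omega_\nu$, a \emph{shadow} of $b$ if some positive multiple $z$ of $b$ satisfies, coordinatewise,
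\[
y^1\ \le\ z\ \le\ y^1+\frac{\delta_\nu}{2|K|}\,(y^1+\dots+y^L).
\]
Let $\Neu$ be the set of beliefs that have a shadow. Since $y^1+\dots+y^L$ is positive on $D(\omega)$, (b) holds.

If $(\nu,\omega)$ is a shadow of $b$, then $|b-y^1|\le\delta_\nu$. Suppose we play the first action $a$ of $\omega$ and see $s$. By \eqref{eq:neutral}, $(\nu,\omega^s)$ is a shadow of the new belief $b'$. In particular $b'$ is in the same window as $b$.

Extend $\phi(\cdot,\omega)$ and $W(\cdot,\omega)$ by $0$ outside $D^1$. The inequality of Lemma~\ref{lem:typical}(c) then holds for all $k\in D(\omega)$, because by \eqref{eq:neutral} the other layers never flow into the first. Put $W(b,\omega)=\sum_kb(k)W(k,\omega)$. Since $\sum_kb(k)\phi(k,\omega)\ge\theta_\nu-\eps\ge v(b)-2\eps$, we obtain
\[
W(b,\omega)\ge v(b)-3\eps-r(b,a)+\E_{b,a}W(b',\omega^s).
\]
Let $W^*(b)\in[0,\infty)$ be the infimum of $W(b,\omega)$ over all shadows of $b$. Let $\pi_\Neu(b)$ be the first action of a shadow that is within $\eps$ of this infimum. For $a=\pi_\Neu(b)$ we get
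\[
W^*(b)\ge v(b)-4\eps-r(b,a)+\E_{b,a}W^*(b').
\]
The run under $\pi_\Neu$ stays in $\Neu$ and in one window. Summing along it gives $\gamma_n(b,\pi_\Neu)\ge v(b)-5\eps-W^*(b)/n$.
\end{proof}

\section{Ticking Components}\label{sec:ticking}

Throughout this section we fix $c\in(0,1]$ and consider ticking components of rate $>c$. Let
\[
\xi=\frac{\eps c}{12\,C_p}\qquad\text{and}\qquad\xi'=\frac{\eps\xi}{4}.
\]
We first build a controller that nearly attains the value and keeps the clock running. Then we remove its memory. It is essential that the error of the controller can be made small while the speed of the clock stays fixed.

\subsection{A controller that keeps the clock running}

\begin{lem}\label{lem:controller}
For every ticking $\nu$ of rate $>c$ there are a controller, sets $B_m,J_m\subseteq D_m\subseteq K$ for its modes $m$, a set of \emph{block modes}, and constants $N,C,\lambda>0$ such that:
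\begin{enumerate}
\item[(a)] If $k\in B_m$ and $Q_{a_m,s}(k,k')>0$, then $k'\in B_{m^s}$.
\item[(b)] For every $\omega\in\Omega_\nu$ there is a block mode $m$ with $D_m=D(\omega)$ such that $|b-y^1(\omega)|\le\xi'$ implies $b(B_m)\ge1-\eps$ and $v(b)-g(b,m)\le\eps\xi$.
\item[(c)] Start in a block mode $m$, with a belief $b$ of support $D_m$, and condition on the initial hidden state being a given $k\in B_m$. Then $m_t$ is a block mode whenever $N$ divides $t$, the support of $b_t$ is $D_{m_t}$, and
\[
0<b_t(J_{m_t})\le \frac{b(J_m)}{b(k)\,p^t}.
\]
Moreover, $b_t(J_{m_t})\le Ce^{-ct/2}/b(k)$ with probability $\ge1-Ce^{-\lambda t}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $i$ be the last layer that is not neutral, so that $\chi_i<-c$. The \emph{pattern} of $\omega\in\Omega_\nu$ consists of the sets $D$, $B=D^1$ and $J=D^i$, and of the function $f$ on $B$ obtained by rounding $\phi(\cdot,\omega)$ down to a multiple of $\xi'$. There are finitely many patterns. They are the block modes, and we choose a representative in $\Omega_\nu$ for each.

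From a pattern with representative $\omega=(x,\sigma)$, the controller plays $\sigma$ for $N$ steps. After the signals $w$, its mode carries the sets $D_w,B_w,J_w$ of $\omega^w$. After $N$ steps it moves to the pattern of $\omega^w$. If it sees a signal that is impossible from $B_w$, it moves to a permanent mode with an arbitrary action and empty sets. This gives (a).

For large $N$, all representatives satisfy $\gamma_N(k,\sigma)\ge f(k)-\xi'$ for $k\in B$. By Lemma~\ref{lem:typical}(b), the value of $f$ at the hidden state is the same at the start of every block. Hence $g(k,m)\ge f(k)-\xi'\ge\phi(k,\omega)-2\xi'$ for every $\omega$ with pattern $m$ and every $k\in B$. If $|b-y^1(\omega)|\le\xi'$, then $g(b,m)\ge\theta_\nu-3\xi'$ and $v(b)\le\theta_\nu+\xi'$. This gives (b).

Towards (c), note that a state in the new layer $i$ has no predecessor in an earlier layer, by the update rule. It has none in a later layer either, since these satisfy \eqref{eq:neutral}. So $J$ is fed only by $J$. Together with $|bQ_w|\ge b(k)p^t$, this gives the first sentence of conclusions in (c).

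For the last claim, consider one block, with representative $\omega$ and $k\in B$. Let $w$ be its signal word and $k'$ its final hidden state. Let $q(w)=\max_{j\in J}\sum_{j'\in J_w}Q_w(j,j')$ and
\[
Y=\log\frac{q(w)}{Q_w(k,k')} .
\]
Write $P_y(w)=|y^1Q_w|$, let $P_k$ be the law of $w$ from $k$, and let $R=\sum_{t<N}\log\rho_i(\omega_t,s_t)$. We have $(y^iQ_w)(J_w)=P_y(w)e^R$. Thus $q(w)\le C_0P_y(w)e^R$ with $C_0$ independent of $N$. It follows that
\[
\E_kY\le\log C_0+\E_kR+\E_k\log\frac{P_y(w)}{P_k(w)}+\E_k\log\frac{P_k(w)}{Q_w(k,k')}\le\log C_0+\E_kR+\log|K| .
\]
Here the third term is $\le0$ by Jensen's inequality, and the fourth is a conditional entropy of $k'$.

Since $P_k\le P_y/y^1(k)$, we have $R/N\to\chi_i$ almost surely from $k$, and $\E_ke^R\le1/y^1(k)$. The latter bounds $\E_k\max(R,0)$ independently of $N$. Fatou's lemma gives $\limsup_N\E_kR/N\le\chi_i<-c$. So for large $N$ we have $\E_kY\le-cN$ for all representatives and all $k\in B$.

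Let $Y_1,Y_2,\dots$ belong to the successive blocks of a run, and let $n=\lfloor t/N\rfloor$. The unnormalized mass on $J_{m_t}$ is at most the product of the $q(w)$ over the $n$ complete blocks. The unnormalized total mass is at least $b(k)p^N$ times the product of the corresponding entries $Q_w(k,k')$. Hence
\[
b_t(J_{m_t})\le\frac{\exp(Y_1+\dots+Y_n)}{b(k)\,p^N}.
\]
The $Y_j$ take finitely many values and have conditional means $\le-cN$. Azuma's inequality completes the proof.
\end{proof}

\subsection{Posteriors settle exponentially fast}
Fix a controller, a mode $m$, beliefs $y,z$ and $\delta\in[0,1]$. Draw the initial state from $z$ with probability $\delta$ and from $y$ otherwise. Let $\alpha_t$ be the conditional probability, given $\F_t$, that $z$ was used. Then $b_t=(1-\alpha_t)y_t+\alpha_tz_t$, where $y_t$ and $z_t$ are the updates of $y$ and $z$.

Exponential bounds are known when the signals can tell $y$ and $z$ apart \cite{KS16}. We need one without that assumption.

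\begin{lem}\label{lem:settle}
There are $C,\lambda>0$, depending only on the controller, such that $\E|\alpha_{t+1}-\alpha_t|\le Ce^{-\lambda t}\sqrt\delta$ for all $m,y,z,\delta,t$.
\end{lem}
\begin{proof}
For $x\in\mathbb R^K$ let $\|x\|_{m,n}=\sum_{w\in S^n}|(xQ_w)(K)|$. These seminorms increase with $n$ to a seminorm $\|x\|_{m,\infty}\le|x|$. Their kernels stabilize, and seminorms on $\mathbb R^K$ with equal kernels are equivalent. So there are $n_0$ and $C_0$ with $\|x\|_{m,\infty}\le C_0\|x\|_{m,n_0}$ for all $m$ and $x$.

By Bayes' rule, $\E[|\alpha_{t+n}-\alpha_t|\mid\F_t]=\|\alpha_t(1-\alpha_t)(z_t-y_t)\|_{m_t,n}$. Let $\alpha_\infty$ be the limit of the martingale $\alpha_t$ and put $u_t=\E[|\alpha_\infty-\alpha_t|\mid\F_t]\le1$. Then, for $j\le t$,
\begin{equation}\label{eq:u}
u_t\le C_0\,\E[|\alpha_{t+n_0}-\alpha_t|\mid\F_t],\qquad
\E[|\alpha_t-\alpha_j|\mid\F_j]\le u_j,\qquad
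\E[u_t\mid\F_j]\le2u_j .
\end{equation}
We claim that $\E\sqrt{u_n}\le\frac12\sqrt{u_0}$ for some $n$ that depends only on the controller. Iterating this with the Markov property, and using \eqref{eq:u} and $u_0\le2\delta$, gives
\[
\E|\alpha_{t+1}-\alpha_t|\le\E u_t\le\E\sqrt{u_t}\le2\cdot2^{-\lfloor t/n\rfloor}\sqrt\delta,
\]
which proves the lemma.

For the claim we may assume $u_0>0$. Let $M_t=(\alpha_t-\alpha_0)/u_0$, so that $\E|M_t|\le1$. Let $\kappa=1/100$ and $\psi(x)=\sqrt{1+x^2}$. By strict convexity there is a $c_1>0$ such that
\[
\psi(x+x')-\psi(x)-\psi'(x)x'\ge c_1|x'|\qquad\text{if }|x|\le1/\kappa\text{ and }|x'|\ge\kappa/(2C_0).
\]
Consider the event $E_j=\{u_j\ge\kappa u_0,\ |M_j|\le1/\kappa\}$. On $E_j$, the conditional mean of $|M_{j+n_0}-M_j|$ is at least $\kappa/C_0$ by \eqref{eq:u}. Values below $\kappa/(2C_0)$ contribute at most $\kappa/(2C_0)$ to it. So on $E_j$ the submartingale $\psi(M_t)$ gains at least $c_2=c_1\kappa/(2C_0)$ in conditional expectation over the next $n_0$ steps.

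Its total expected gain is at most $1$. Hence $\Prob(E_j)\le\kappa$ for some $j\le n=n_0\lceil1/(\kappa c_2)\rceil$. For this $j$ we have $\Prob(u_j\ge\kappa u_0)\le2\kappa$. The Cauchy--Schwarz inequality gives $\E\sqrt{u_j}\le\sqrt{\kappa u_0}+\sqrt{2\kappa\cdot2u_0}=3\sqrt{\kappa u_0}$. Finally, $\E\sqrt{u_n}\le\sqrt2\,\E\sqrt{u_j}\le\frac12\sqrt{u_0}$.
\end{proof}

\subsection{Removing the memory}
We use a multiplicative cost, as in risk-sensitive control \cite{HM72}. Let $\beta\in(0,1]$ and define, along a run in $\Bel$,
\[
Z_t=\exp\Big(\beta\sum_{u<t}\big(v(b_u)+2\xi-r_u\big)\Big)\le e^{2\beta t}.
\]
Thus $Z_t$ measures the shortfall against a demand that exceeds the value by $2\xi$. The player may give up at any stopping time $\tau\le\infty$, and must do so at the latest when the window first changes. Her cost is
\begin{equation}\label{eq:cost}
\E\Big[\sum_{t<\tau}Z_t\,e^{-\beta\eps d(b_t)}+Z_\tau\mathbf 1_{\tau<\infty}\Big].
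\end{equation}
Let $\Phi:\Bel\to[0,1]$ be the increasing limit of value iteration, started at $0$, for the equation
\[
\Phi(b)=\min\Big\{1,\ e^{-\beta\eps d(b)}+\min_a\,e^{\beta(v(b)+2\xi-r(b,a))}\,\E_{b,a}\tilde\Phi(b,b')\Big\}.
\]
Here $\tilde\Phi(b,b')=\Phi(b')$ if $b$ and $b'$ are in the same window, and $\tilde\Phi(b,b')=1$ otherwise. By finite branching, $\Phi$ solves this equation. By induction over the iteration, $\Phi(b)$ is at most the cost \eqref{eq:cost} of every strategy and admissible $\tau$ from $b$.

Let $\pi_\Phi(b)$ be an action that attains the inner minimum. Call a step $(b,a,b')$ \emph{good} if $a=\pi_\Phi(b)$, both $\Phi(b)$ and $\Phi(b')$ are less than $1$, and $b,b'$ are in the same window. Let $\Lambda$ be given by Lemma~\ref{lem:surplus}. It does not depend on $\beta$.

\begin{lem}\label{lem:good}\leavevmode
\begin{enumerate}
\item[(a)] Under any strategy, almost every run on which all but finitely many steps are good satisfies $\liminf_n\frac1n\sum_{t<n}r_t\ge v(b_\infty)-\eps$.
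\item[(b)] If $\Phi(b)\le\eps e^{-\Lambda}$, then under $\pi_\Phi$ from $b$ all steps are good with probability $\ge1-2\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
Play $\pi_\Phi$ from a belief $b$ with $\Phi(b)<1$, and let $\tau$ be the time at which the first step that is not good ends. Unfolding the equation for $\Phi$ shows that the cost \eqref{eq:cost} is at most $\Phi(b)$.

Hence $Z_te^{-\beta\eps d(b_t)}\to0$ almost surely on $\{\tau=\infty\}$. Since $d(b_t)\le d(b)+t$, this gives $\liminf_n\frac1n\sum_{t<n}(r_t-v(b_t))\ge-\eps$. For (a), apply this after each of the countably many finite histories, noting that good steps follow $\pi_\Phi$.

By Lemma~\ref{lem:surplus}, with probability $\ge1-\eps$ we have $Z_t\ge e^{-\Lambda}$ for all $t$. So $\Prob(\tau<\infty)\le\eps+e^\Lambda\Phi(b)$, which gives (b).
\end{proof}

It remains to reach a belief where $\Phi$ is small.

\begin{lem}\label{lem:small}
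Run the controller of Lemma~\ref{lem:controller} from a block mode $m$ and a belief $b\in\Bel$ of support $D_m$ with $b(B_m)\ge1-\eps$ and $v(b)-g(b,m)\le\eps\xi$. Suppose that $v(b_\infty)$ is almost surely not an endpoint of a window. If $\beta$ is below a positive threshold that depends only on the controller and $\xi$, then $\Prob(\inf_t\Phi(b_t)=0)\ge1-2\eps$.
\end{lem}
\begin{proof}
The processes $v(b_t)$, $g_t$ and $b_t(B_{m_t})$ are a supermartingale, a martingale and a submartingale, respectively. So they converge almost surely. The process $v(b_t)-g_t$ is a nonnegative supermartingale. Hence, with probability $\ge1-2\eps$, its limit is at most $\xi$ and $k_0\in B_m$.

Almost surely on this event, $b_t(J_{m_t})\to0$ by Lemma~\ref{lem:controller}(c) and the Borel--Cantelli lemma. Also $\lim_t b_t(B_{m_t})>0$, because $b_t(B_{m_t})\ge\Prob(k_0\in B_m\mid\F_t)$. Let $(y,\bar m)$ be a cluster point of $(b_t,m_t)$ along the multiples of $N$. Then $\bar m$ is a block mode,
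\[
y(J_{\bar m})=0,\qquad y(B_{\bar m})>0,\qquad v(y)-g(y,\bar m)\le\xi,
\]
and $v(y)$ is in the interior of a window.

\begin{clm}\label{clm:const}
Almost surely, the cluster point has the following properties. Along every run of the controller from $(y,\bar m)$, the functions $v$ and $g$ are constant. The law of the signals from $y$ is the same as from $y(\cdot\mid B_{\bar m})$.
\end{clm}
\begin{proof}
Let $V_t$ be one of the three processes above, and fix $n$. By dominated convergence for conditional expectations, $\E[|V_{t+n}-V_t|\mid\F_t]\to0$ almost surely. This quantity is a continuous function of $(b_t,m_t)$, so it vanishes at $(y,\bar m)$. Thus all three processes are constant from $(y,\bar m)$.

Let $y_B$ be the restriction of $y$ to $B_{\bar m}$. For a word $w$ that leads to a mode $m'$, constancy of the third process and Lemma~\ref{lem:controller}(a) give
\[
|y_B|\cdot|yQ_w|=(yQ_w)(B_{m'})\ge|y_BQ_w| .
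\]
Both sides sum to $|y_B|$ over the words of a given length, so they are equal.
\end{proof}

The next claim implies the lemma.

\begin{clm}
For $\beta$ below the threshold, $\Phi(\tilde b)\to0$ as $\tilde b\in\Bel$ tends to $y$ with support $D_{\bar m}$.
\end{clm}
\begin{proof}
Let $\lambda>0$ be smaller than the exponents in \eqref{eq:bias}, Lemma~\ref{lem:controller} and Lemma~\ref{lem:settle}, and let $\beta<\lambda/2$. Constants hidden in $O(\cdot)$ do not depend on $\tilde b$ or $t$. Write $\tilde b=(1-\delta)y+\delta z$, where $z$ is a belief and $\delta\to0$. Run the controller from $(\tilde b,\bar m)$, and define $\alpha_t$ as in Lemma~\ref{lem:settle}.

Choose $\eta\in(0,\xi/4]$ such that $[v(y)-2\eta,v(y)+2\eta]$ lies in one window, and assume $\delta\le\eta/2$. For $x\in[\eta/2,\eta]$ let $\tau_x$ be the first $t$ with $\alpha_t>x$. If $\tau_x=t+1$ then $\alpha_t\le x<\alpha_{t+1}$. Therefore $\int\Prob(\tau_x=t+1)\,dx\le\E|\alpha_{t+1}-\alpha_t|$. By Lemma~\ref{lem:settle}, there is an $x$ for which $\tau=\tau_x$ satisfies
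\[
\E[Z_\tau\mathbf 1_{\tau<\infty}]\le\E[e^{\lambda\tau}\mathbf 1_{\tau<\infty}]=O(\sqrt\delta).
\]

For $t<\tau$ we have $|b_t-y_t|\le2\eta$. By Claim~\ref{clm:const}, the window has not changed, so $\tau$ is admissible. Also $v(b_t)-g_t\le\xi+4\eta\le2\xi$ for $t<\tau$. By \eqref{eq:bias}, outside an event of probability $O(e^{-\lambda t})$,
\[
t<\tau\quad\text{implies}\quad Z_t\le e^{5\beta\xi t}.
\]
Since $\alpha_t\le1/2$ before $\tau$, a signal word with $t<\tau$ is at most twice as likely from $\tilde b$ as from $y$. By Claim~\ref{clm:const}, we may replace $y$ here by $y(\cdot\mid B_{\bar m})$. So we can apply Lemma~\ref{lem:controller}(c) to the states $k\in B_{\bar m}\cap\supp(y)$, for which $\tilde b(k)\ge y(k)/2$. Together with \eqref{eq:clock} this shows that, outside another event of probability $O(e^{-\lambda t})$,
\[
t<\tau\quad\text{implies}\quad\eps\,d(b_t)\ge\frac{\eps ct}{2C_p}-O(1)=6\xi t-O(1).
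\]
Combining these bounds,
\[
\E\big[Z_te^{-\beta\eps d(b_t)}\mathbf 1_{t<\tau}\big]=O\big(e^{-\beta\xi t}+e^{(2\beta-\lambda)t}\big),
\]
which is summable over $t$.

For each fixed $t$, the left side tends to $0$ as $\tilde b\to y$. Indeed $\tilde b(J_{\bar m})\to0$, so $d(b_t)\to\infty$ uniformly on $\{t<\tau\}$, by the first bound of Lemma~\ref{lem:controller}(c) and \eqref{eq:clock}. By dominated convergence the cost \eqref{eq:cost} tends to $0$, and so does $\Phi(\tilde b)$.
\end{proof}

Along the chosen subsequence, the beliefs $b_t$ lie in $\Bel$, have support $D_{\bar m}$ and tend to $y$. Hence $\inf_t\Phi(b_t)=0$.
\end{proof}

\section{Reduction to Point Payoff}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct an MD strategy with error $38\eps$. This suffices, since $\eps$ was arbitrary.

\para{Choice of the parameters.}
Choose $c\in(0,1]$ such that the ticking components of rate $\le c$ have total weight at most $\eps$ in $\mu$. This fixes $\xi$, $\xi'$ and $\Lambda$. Let $\Tick$ be the set of $b\in\Bel$ for which there are a ticking $\nu$ of rate $>c$ and an $\omega\in\Omega_\nu$ with $\supp(b)=D(\omega)$ and $|b-y^1(\omega)|<\xi'$. For each $b\in\Tick$, fix a controller and a block mode as in Lemma~\ref{lem:controller}(b).

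Consider the law of $v$ under $\mu$ and, for each $b\in\Tick$, the law of $v(b_\infty)$ under its controller. Together they have countably many atoms. Choose the offset $o$ so that no endpoint of a window is an atom. This fixes $\Neu$.

By Proposition~\ref{prop:neutral}(b) and the definition of $\Tick$, there is an open set $U\subseteq\Omega$ with $\mu(U)\ge1-\eps$ such that $b\in\Bel$ and $(b,\sigma)\in U$ imply $b\in\Neu\cup\Tick$. Along our subsequence we have $\liminf\mu_n(U)\ge1-\eps$ and, by Lemma~\ref{lem:measure}, $\int v\,d\mu_n\to v(b_0)$. So there are $n$ and $t_0<n$ such that, under $\sigma_n$,
\begin{equation}\label{eq:phase1}
\Prob(b_{t_0}\notin\Neu\cup\Tick)+\big(v(b_0)-\E\,v(b_{t_0})\big)\le2\eps .
\end{equation}
The belief $b_{t_0}$ takes finitely many values. Choose $\beta$ below the thresholds of Lemma~\ref{lem:small} for those that lie in $\Tick$. This fixes $\Phi$ and the good steps.

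\para{The point payoff objective.}
Define an MDP $\mathcal M$ on $\Bel$ with a winning sink and a losing sink. Beliefs in $\Neu$ lead to the winning sink. In any other belief $b$, the player chooses an action $a$ and moves, with reward $0$, to a random state $(b,a)$. From there the run is \emph{killed}, i.e., sent to the losing sink, with probability $\loss(b,a)$. Otherwise the belief is updated as usual to some $b'$, with reward $0$ if $(b,a,b')$ is good and $-1$ if not. The loops at the winning and losing sinks have rewards $0$ and $-1$.

This MDP is countable and finitely branching. We view killing as a random mark on a run of the belief MDP that goes on regardless. Call such a run \emph{successful} if it enters $\Neu$ or if all but finitely many of its steps are good. The $\liminf$ of the rewards in $\mathcal M$ is $\ge0$ exactly if the run is successful and is not killed before it enters $\Neu$. The probability of being killed during any phase of the run is at most the expected sum of the losses in that phase.

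\begin{clm}
The value of $b_0$ in $\mathcal M$ is at least $1-10\eps$.
\end{clm}
\begin{proof}
We play in three phases. Entering $\Neu$ early can only help.

First play $\sigma_n$ for $t_0$ steps. By \eqref{eq:loss} and \eqref{eq:phase1}, the probability of being killed or of ending outside $\Neu\cup\Tick$ is at most $2\eps$.

From $b\in\Tick$, run its controller until $\Phi\le\eps e^{-\Lambda}$. By Lemma~\ref{lem:small}, this phase ends with probability $\ge1-2\eps$. Since $v(b_t)\ge g_t$ and $g_t$ is a martingale, its expected loss is at most $v(b)-g(b,m)\le\eps$.

Then play $\pi_\Phi$ until the first step that is not good. By Lemma~\ref{lem:good}(b), with probability $\ge1-2\eps$ there is no such step, and then $v$ stays in one window. So the expected loss in this phase is at most $3\eps$.

The total probability of failure is at most $2\eps+3\eps+5\eps$.
\end{proof}

\para{The MD strategy.}
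By Theorem~\ref{thm:point}, some MD strategy wins in $\mathcal M$ with probability $\ge1-11\eps$. Let $\pi$ agree with it on $\Bel\setminus\Neu$ and with $\pi_\Neu$ on $\Neu$, and let it be arbitrary elsewhere. Let $\tau\le\infty$ be the time at which the run under $\pi$ enters $\Neu$.

The expected sum of the losses before $\tau$, up to and including the first killing, equals the probability of being killed before $\tau$. This is at most $11\eps$. After a killing, the conditional expectation of all further losses is at most $1$. So \eqref{eq:loss} gives $\E\,v(b_\tau)\ge v(b_0)-22\eps$.

On $\{\tau<\infty\}$ we apply Proposition~\ref{prop:neutral}(a), conditionally on the run up to $\tau$. On the successful runs with $\tau=\infty$ we apply Lemma~\ref{lem:good}(a). The remaining runs have probability at most $11\eps$ and nonnegative rewards. Fatou's lemma now gives
\[
\liminf_{n\to\infty}\gamma_n(b_0,\pi)\ \ge\ \E\,v(b_\tau)-5\eps-11\eps\ \ge\ v(b_0)-38\eps .\qedhere
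\]
\end{proof}

The normalized discounted reward is an average of the $\gamma_n$, with weights that move to large $n$ as the discount factor tends to $1$. The discounted value is at most the same average of the $v_n$. Hence the strategy of Theorem~\ref{thm:main} is $2\eps$-optimal for all sufficiently long horizons and for all discount factors sufficiently close to $1$.

\section{Conclusion and Outlook}\label{sec:conclusion}

We have shown that the current belief is all the memory that near-optimal play for the long-run average reward requires in finite POMDPs, and that randomization is not needed. This holds for arbitrary real transition probabilities and without any assumption on the dynamics.

Two questions remain. First, our strategy depends on the initial belief. We do not know whether one function from beliefs to actions can be $\eps$-optimal from all initial beliefs at once. Second, Theorem~\ref{thm:main} bounds the $\liminf$ of the expected averages, as in \cite{RSV02}. We do not know whether MD strategies also suffice for the expected $\liminf$ of the averages. Our argument gives this stronger guarantee near ticking components. Near neutral components it does not, because the potential $W^*$ may be unbounded.

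\end{document}
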